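# The Maximal-Error Capacity Region of Multi-Code CDMA Systems: A Coupling Result

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, the capacity region of a synchronous multi-code CDMA system is studied when the encoders are deterministic and every tuple of messages must be decoded reliably. The region is determined exactly, for any number of users, in two regimes: at all powers when the signature cross-correlation matrix is within $0.28$ of the identity in operator norm, and at all sufficiently high signal-to-noise ratios when the signatures are linearly independent. It is obtained from the classical average-error region by replacing each bound $\frac12\log\det(I+G)$ with $\min_C\frac12\log\det(C^{-1}+G)$, where $C$ ranges over the correlations between users. The main step is to show that arbitrary codebooks can be coupled at least as harmfully as Gaussian ones. It is also shown that the sum-rate equivalence of CDMA and restricted FDMA can fail under this criterion, whichever signatures are chosen.

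## I. Introduction

The information theory of code-division multiple access (CDMA) rests on one formula. A set of users whose power-weighted signatures have Gram matrix $G$ can communicate at a total rate of $\frac12\log\det(I+G)$ [1], [2]. This formula holds when the error probability is averaged over the messages. The main contribution of this paper is to find what replaces it when the error probability must be small for every choice of messages.

In [3] and [4], the formula is maximized over the signatures for equal and for unequal powers. In [5], Yun and Cho extend the optimization to users with several signatures each. They show that the maximum equals the sum rate of an FDMA or TDMA system with limits on the user bandwidths. Since FDMA consists of single-user links, its rates do not depend on the error criterion. The CDMA side of the equivalence is established only for average error.

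In [6], Dueck shows that the maximal-error capacity region of a multiple-access channel (MAC) can be smaller than the average-error region. Randomized encoders remove the difference [7]. For deterministic encoders, determining the region is a long-standing open problem; see the discussion in [8]. Exact results concern special channels or relaxed decoders, such as list decoding on certain deterministic MACs [9]. Even for the noiseless binary adder channel only bounds are known [10], and the average-error bound on its sum rate was first improved in 2026 [11]. To the best of our knowledge, the region has not been determined for any Gaussian MAC with non-orthogonal users.

In this paper, we show that the maximal-error counterpart of the log-determinant is
$$
f(G)=\min_C\ \tfrac12\log\det(C^{-1}+G),
$$
where $C$ ranges over positive definite matrices with an identity block for each user. The region defined by $f$ is achievable for all signatures. We prove that it is the entire capacity region for weakly correlated signatures at all powers, and for arbitrary linearly independent signatures at high power. Some such hypothesis is necessary. For overloaded systems we do not determine the region, but we show that the equivalence of [5] can fail.

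Several ingredients have precedents. Correlated pairs of codewords are used to bound adder-channel codes in [10]. The quantity $I(X_1;X_2)+I(X_1,X_2;Y)$, which underlies $f$, appears in the error exponent of [12]. Transportation inequalities are used for a multi-user converse in [13], and resolving a list by a short hash is familiar from adversarial channels [14]. The new step is a coupling inequality that is tight for Gaussian inputs and therefore gives an exact converse.

Section II describes the model. Section III makes a detour to the matrix problem that defines $f$. Section IV derives the capacity region. Examples are discussed in Section V, and open questions in Section VI.

## II. Signal Model and Problem Formulation

There are $K$ symbol-synchronous users, and the processing gain is $N$. User $k$ has $m_k$ signatures, which form the columns of $S_k\in\mathbb R^{N\times m_k}$. Only their span matters, so we take $S_k^\top S_k=I$. Over $n$ symbol intervals, the receiver observes
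$$
Y=\sum_{k=1}^K S_k\,d_k(u_k)+Z .
$$
Here $u_k\in\{1,\dots,M_k\}$ is a message, $d_k(u_k)\in\mathbb R^{m_k\times n}$ is its codeword, and $Z$ has independent standard Gaussian entries. Every codeword of user $k$ satisfies $|d_k(u_k)|^2\le np_k$, where $p_k>0$.

We write $|\cdot|$ for the Frobenius norm and $\|\cdot\|$ for the operator norm. Logarithms are natural, and rates are per symbol interval. Matrices are partitioned into blocks by user. The block-diagonal part of $G$ is $\operatorname{bd}G$, and its principal submatrix for a set $J$ of users is $G_J$.

**Definition 1.** A rate tuple $r$ is achievable under maximal error if there are codes with $\liminf_n n^{-1}\log M_k\ge r_k$ for all $k$ and
$$
\max_{u=(u_1,\dots,u_K)}\Pr\{\text{decoding error}\mid u\}\to0 .
$$
The closure of the set of these tuples is $\mathcal C_{\max}$.

Let $S=[S_1,\dots,S_K]$ and $R=S^\top S$. A *power distribution* is a block-diagonal $Q\succeq0$ with $\operatorname{tr}Q_k\le p_k$. Put
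$$
G(Q)=Q^{1/2}RQ^{1/2},\qquad r(J)=\sum_{k\in J}r_k .
$$
The average-error region is the union over $Q$ of the sets on which $r(J)\le\frac12\log\det(I+G_J(Q))$ for all $J$ [1], [2].

**Problem 1.** Given the signatures and the powers, find $\mathcal C_{\max}$.

A code with small maximal error remains reliable when the messages are dependent. For $X=(X_1,\dots,X_K)$, define the total correlation
$$
\mathcal T(X)=D\Big(P_X\,\Big\|\,\prod_kP_{X_k}\Big).
$$
Consider a code with maximal error $\epsilon<1/2$, so that its encoders are injective. Fix the messages outside $J$. Let the codewords $X=(X_k)_{k\in J}$ have any joint law under which each $X_k$ is uniform on its codebook. The entropy of $X$ is $\sum_{k\in J}\log M_k-\mathcal T(X)$, so Fano's inequality gives
$$
(1-\epsilon)\sum_{k\in J}\log M_k\le \mathcal T(X)+I(X;Y)+\log2. \tag{1}
$$
The next section minimizes $\mathcal T(X)+I(X;Y)$ for jointly Gaussian inputs.

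## III. Worst-Case Coupling of Gaussian Inputs

### A. Problem Formulation and Optimal Solution

Call $C$ a *coupling matrix* if $C\succ0$ and $\operatorname{bd}C=I$.

**Problem 2.** Given $G\succeq0$, find
$$
f(G)=\min_{C\succ0,\ \operatorname{bd}C=I}\ \tfrac12\log\det(C^{-1}+G).
$$

The objective is the sum of a total correlation, $-\frac12\log\det C$, and a mutual information, $\frac12\log\det(I+CG)$.

**Lemma 1.** Problem 2 has a unique minimizer $C$. It is the coupling matrix for which $\Lambda=(C+CGC)^{-1}$ is block diagonal. Moreover,
$$
0\prec\Lambda\preceq I,\qquad C^{-1}=\Lambda+B,\qquad\text{where } B=G(I+CG)^{-1}. \tag{2}
$$
The function $f$ is continuous, and
$$
\tfrac12\log\det G\le f(G)\le\tfrac12\log\det(I+G). \tag{3}
$$
Equality holds on the right if and only if $G$ is block diagonal.

*Proof.* The objective is at least $-\frac12\log\det C$. Comparison with $C=I$ confines the search to the compact set $\det C\ge1/\det(I+G)$, which gives existence and continuity.

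The matrix $(C^{-1}+G)^{-1}$ is the error covariance of a linear minimum mean-squared error estimator. Each of its quadratic forms is therefore a minimum of affine functions of $C$, so it is concave in $C$. It is also injective in $C$. Since $-\log\det$ is decreasing and strictly convex, the objective is strictly convex.

The gradient of the objective is $-\Lambda/2$, so $C$ is optimal exactly when $\Lambda$ is block diagonal. In that case $\Lambda^{-1}=\operatorname{bd}(C+CGC)\succeq I$. Also, $C^{-1}-B=C^{-1}(I+CG)^{-1}=\Lambda$. The bounds (3) are immediate, and $C=I$ is optimal exactly when $I+G$ is block diagonal. ∎

From now on, $C$, $\Lambda$ and $B$ refer to this minimizer. If $G\succ0$, then $B=(C+G^{-1})^{-1}$.

### B. Properties of the Optimal Solution

**Lemma 2.** Let $G\succ0$.

(a) If $(1-\rho)\operatorname{bd}G\preceq G\preceq(1+\rho)\operatorname{bd}G$ with $\rho=0.28$, then there is a block-diagonal $A\succ0$ such that
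$$
2(I-C)\preceq A^2\preceq B. \tag{4}
$$

(b) If $G$ has condition number $\kappa$, then $\kappa^{-1/2}I\preceq C\preceq\kappa^{1/2}I$.

*Proof.* The proof is in Appendix A. ∎

Let $\gamma_\Sigma$ denote the law, or the density, of a matrix with $n$ independent $\mathcal N(0,\Sigma)$ columns. Write $\gamma=\gamma_I$ in any dimension, and $\psi_\Sigma=\gamma_\Sigma/\gamma$. Given $H$ with $H^\top H=G$, define
$$
\Omega=I+HCH^\top,\qquad \imath(x,z)=\log\frac{\psi_C(x)\,\gamma(z)}{\gamma_\Omega(Hx+z)} .
$$
The following identity is used in both the coding theorem and its converse.

**Lemma 3.** For all $x$ and $z$,
$$
\begin{aligned}
\frac{\imath(x,z)}n=f(G)&+\frac12\operatorname{tr}\Big[(I-\Lambda)\Big(\frac{xx^\top}n-I\Big)\Big]+\operatorname{tr}\Big[\Omega^{-1}H\frac{xz^\top}n\Big]\\
&-\frac12\operatorname{tr}\Big[(I-\Omega^{-1})\Big(\frac{zz^\top}n-I\Big)\Big].
\end{aligned} \tag{5}
$$

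*Proof.* Expand the Gaussian densities. Then use (2) together with
$$
\frac{\det\Omega}{\det C}=\det(C^{-1}+G),\qquad H^\top\Omega^{-1}H=B,
$$
and $\operatorname{tr}(I-\Omega^{-1})=\operatorname{tr}(BC)=\operatorname{tr}(I-\Lambda)$. ∎

Because $\Lambda$ is block diagonal, the correlations between codewords of different users do not appear in (5).

## IV. Maximal-Error Capacity Region of Multi-Code CDMA Systems

Define the closed set
$$
\mathcal R=\bigcup_Q\big\{r\ge0:\ r(J)\le f(G_J(Q))\text{ for all nonempty }J\big\},
$$
where the union is over power distributions.

### A. Achievability

**Proposition 1.** For all signatures and powers, $\mathcal R\subseteq\mathcal C_{\max}$.

*Proof.* The proof is in Appendix B. ∎

The construction has two stages. By (5), random codebooks leave only a bounded number of candidate message tuples for every received signal. Short fixed tags, sent by TDMA, then identify the correct candidate.

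### B. Transport-and-Resample Method

Fix finitely supported laws $\mu_k$ on $\mathbb R^{m_k\times n}$. We seek a coupling of them that makes the right side of (1) small. The method is to smooth each law with Gaussian noise, couple the smoothed laws by optimal transport, and return to the codebooks by posterior sampling.

In divergences, a random matrix stands for its law. Let $\mathsf W$ be the quadratic Wasserstein distance. We use three known facts.

**(F1)** Talagrand's inequality [15]: $\mathsf W^2(\nu,\gamma)\le2D(\nu\|\gamma)$.

**(F2)** Let $\nu$ be a finite mixture of Gaussians with a common nonsingular covariance. Let $\nu_t$ be the law of $e^{-t}V+\sqrt{1-e^{-2t}}Z$ for independent $V\sim\nu$ and $Z\sim\gamma$. Then
$$
\mathsf W^2(\nu,\nu_t)\le tD(\nu\|\gamma).
$$
Indeed, if $I_s$ is the Fisher information of $\nu_s$ relative to $\gamma$, then $\mathsf W(\nu,\nu_t)\le\int_0^t\sqrt{I_s}\,ds$ and $\frac d{ds}D(\nu_s\|\gamma)=-I_s$ [16]. The claim follows from the Cauchy–Schwarz inequality.

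**(F3)** If $0\preceq T\preceq\theta I$ and $\operatorname{bd}T=I$, then every $U=(U_k)$ satisfies
$$
\sum_kD(U_k\|\gamma)\le\theta D(U\|\gamma_T).
$$
Indeed, by [17, Theorem 1(i)], $\int\prod_kh_k\,d\gamma_T\le\prod_k(\int h_k^\theta\,d\gamma)^{1/\theta}$ for nonnegative functions $h_k$ of the blocks. Take $h_k=(dP_{U_k}/d\gamma)^{1/\theta}$ and apply the Donsker–Varadhan inequality.

**Definition 2.** For a coupling matrix $\Sigma$, the *excess* of $U=(U_k)$ is
$$
\mathcal E_\Sigma(U)=\mathcal T(U)-\mathbb E\log\psi_\Sigma(U).
$$
The minimum of $\mathcal E_C(X)$ over all couplings $X$ of the $\mu_k$ is denoted by $\mathcal E^*$.

This minimum exists by compactness. If $D(U\|\gamma_\Sigma)<\infty$, then
$$
\mathcal E_\Sigma(U)=D(U\|\gamma_\Sigma)-\sum_kD(U_k\|\gamma). \tag{6}
$$

For block-diagonal $A$ with $0\prec A\prec I$, let $\nu_k^A$ be the law of $A_kX_k+(I-A_k^2)^{1/2}Z_k$, where $X_k\sim\mu_k$ and $Z_k\sim\gamma$ are independent. Put
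$$
\Sigma_A=I+A^{-1}(C-I)A^{-1}.
$$

**Lemma 4 (resampling).** If $\Sigma_A\succ0$, then $\mathcal E^*\le\mathcal E_{\Sigma_A}(V)$ for every coupling $V$ of the $\nu_k^A$.

*Proof.* Let $O(\cdot|x)$ be the law of $Ax+(I-A^2)^{1/2}Z$. This is a product of channels, one for each user. Given $V$, draw the $X_k$ independently, each from the posterior law of the input of channel $k$ with prior $\mu_k$ and output $V_k$. Then $X$ is a coupling of the $\mu_k$.

Expand the divergence of the law of $(X,V)$ from $\prod_kP_{X_kV_k}$ by the chain rule in both orders. This gives
$$
\mathcal T(V)=\mathcal T(X)+\mathbb E\,D\big(P_{V|X}\,\|\,O(\cdot|X)\big).
$$
By the Donsker–Varadhan inequality, the last term is at least
$$
\mathbb E\log\psi_{\Sigma_A}(V)-\mathbb E\log\int\psi_{\Sigma_A}\,dO(\cdot|X).
$$
The channel $O$ is reversible with respect to $\gamma$. It maps $\gamma_{\Sigma_A}$ to $\gamma_C$, because $A\Sigma_AA+I-A^2=C$. The integral therefore equals $\psi_C(X)$, and $\mathcal E_C(X)\le\mathcal E_{\Sigma_A}(V)$. ∎

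**Lemma 5 (transport).** Let $\Sigma\succeq(1+\alpha)^{-1}I$ be a coupling matrix, with $\alpha>0$, and let $D(U\|\gamma_\Sigma)<\infty$. Given laws $\nu_k$ with finite second moments, put
$$
\xi=(\Sigma^{-1}-I)U,\qquad \beta^2=\sum_k\mathbb E\big|\mathbb E[\xi_k|U_k]\big|^2,\qquad w^2=\sum_k\mathsf W^2(P_{U_k},\nu_k).
$$
Then some coupling $V$ of the $\nu_k$ satisfies
$$
\mathcal E_\Sigma(V)\le\mathcal E_\Sigma(U)+\beta w+\tfrac12\alpha w^2 .
$$

*Proof.* Obtain each $V_k$ from $U_k$ through an optimal transport kernel, independently over $k$. Data processing gives $\mathcal T(V)\le\mathcal T(U)$. Also,
$$
\log\psi_\Sigma(U)-\log\psi_\Sigma(V)=\langle V-U,\xi\rangle+\tfrac12\langle V-U,(\Sigma^{-1}-I)(V-U)\rangle .
$$
The second term has mean at most $\alpha w^2/2$. Given $U_k$, the variables $V_k$ and $\xi_k$ are independent. We may therefore replace $\xi_k$ with $\mathbb E[\xi_k|U_k]$ in the mean of the first term, which is then at most $\beta w$. ∎

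**Lemma 6.** If $\Sigma_A\succeq(1+\alpha)^{-1}I$ with $\alpha>0$, then $\mathcal E^*\le\alpha\sum_kD(\nu_k^A\|\gamma)$.

*Proof.* Apply Lemma 5 with $\Sigma=\Sigma_A$ and $U\sim\gamma_\Sigma$, whose excess is zero. The cross-covariance of $\xi$ and $U$ is $I-\Sigma$, which has zero diagonal blocks. Hence $\beta=0$. Now use (F1) and Lemma 4. ∎

Lemma 6 is an entropic relative of the reverse Hölder inequality in [17]. It bounds the advantage that a code can gain by being non-Gaussian. The next proposition shows that the resulting loss of output entropy cancels this advantage.

**Proposition 2.** Let $G=H^\top H\succ0$ have condition number $\kappa$. Suppose that (4) holds for some block-diagonal $A\succ0$, or that
$$
\lambda_{\min}(G)\ge100\,\kappa^3. \tag{7}
$$
If $\mathbb E_{\mu_k}X_kX_k^\top\preceq nI$ for every $k$, then some coupling $X$ of the $\mu_k$ satisfies
$$
\mathcal T(X)+I(X;HX+Z)\le nf(G).
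$$

*Proof.* Let $X$ attain $\mathcal E^*$. Put $Y=HX+Z$ and $\Delta=D(Y\|\gamma_\Omega)$. By the definition of $\imath$,
$$
\mathbb E\,\imath(X,Z)=\mathbb E\log\psi_C(X)+I(X;Y)+\Delta .
$$
Since $I-\Lambda$ is block diagonal and positive semidefinite, (5) gives $\mathbb E\,\imath(X,Z)\le nf(G)$. Hence
$$
\mathcal T(X)+I(X;Y)\le nf(G)+\mathcal E^*-\Delta ,
$$
and it suffices to prove $\mathcal E^*\le\Delta$.

The decorrelator output $G^{-1}H^\top Y$ equals $X$ plus Gaussian noise with covariance $G^{-1}$. We may add further noise. For $Z_\Phi\sim\gamma_\Phi$ independent of $X$, data processing gives
$$
D(X+Z_\Phi\|\gamma_{C+\Phi})\le\Delta\qquad\text{whenever }\Phi\succeq G^{-1}. \tag{8}
$$

*Case 1: (4) holds.* Take $\Phi=A^{-2}-C$, which is at least $G^{-1}$ by (4). Taking diagonal blocks shows that $A\prec I$.

The matrix $A(X+Z_\Phi)$ has marginals $\nu_k^A$. By (8), its divergence from the product law $\gamma$ is at most $\Delta$. Thus $\sum_kD(\nu_k^A\|\gamma)\le\Delta$. The first inequality in (4) says that $\Sigma_A\succeq I/2$. Lemma 6 with $\alpha=1$ now gives $\mathcal E^*\le\Delta$.

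*Case 2: (7) holds.* Put $a=\sqrt\kappa$ and $\sigma=1/\lambda_{\min}(G)$, so that $\sigma\le1/(100a^6)$. We use two smoothing levels,
$$
s_1=1+\sigma,\qquad s_2=1+3a\sigma .
$$
Write $\nu_k^{(i)}$ and $\Sigma_i=s_iC-(s_i-1)I$ for the objects belonging to $A=s_i^{-1/2}I$, and let $D_i=\sum_kD(\nu_k^{(i)}\|\gamma)$. By Lemma 2(b), $a^{-1}I\preceq C\preceq aI$, and hence
$$
(2a)^{-1}I\preceq\Sigma_i\preceq2aI,\qquad i=1,2 .
$$
With $\alpha=2a-1$, Lemma 6 gives
$$
\mathcal E^*\le\alpha D_2. \tag{9}
$$

A second bound is obtained by building a coupling from the channel output itself. The matrix
$$
\Phi=s_2\Sigma_1-C=(s_1s_2-1)C-s_2\sigma I
$$
satisfies $\Phi\succeq(3-s_2)\sigma I\succeq G^{-1}$ and $\operatorname{bd}\Phi=(s_2-1)I$. Therefore $U=(X+Z_\Phi)/\sqrt{s_2}$ has marginals $\nu_k^{(2)}$. By (8) and (6),
$$
D(U\|\gamma_{\Sigma_1})\le\Delta,\qquad \mathcal E_{\Sigma_1}(U)\le\Delta-D_2 .
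$$
Transport the marginals of $U$ to the $\nu_k^{(1)}$ by Lemma 5, and then apply Lemma 4. This gives
$$
\mathcal E^*\le\Delta-D_2+\beta w+\tfrac12\alpha w^2. \tag{10}
$$

To bound $w$, use (8) with $\Phi=\sigma I$. Since $(C+\sigma I)/s_1\preceq aI$, (F3) gives $D_1\le a\Delta$. The law $\nu_k^{(2)}$ arises from $\nu_k^{(1)}$ as in (F2), with $t=\frac12\log(s_2/s_1)\le\frac32a\sigma$. Hence
$$
w^2\le\tfrac32a^2\sigma\Delta .
$$

To bound $\beta$, suppose for a moment that $U\sim\gamma_{\Sigma_1}$. Then $\xi$ has covariance $\Xi=\Sigma_1+\Sigma_1^{-1}-2I\preceq2aI$. Define
$$
\xi'=(\xi+Z_{2aI-\Xi})/\sqrt{2a}
$$
with fresh noise. As in Lemma 6, $U_k$ and $\xi_k$ are uncorrelated, so each pair $(U_k,\xi_k')$ is standard Gaussian. The joint covariance of $(U,\xi')$ has norm at most $\|\Sigma_1\|+1\le3a$.

Apply (F3) to the actual law of $(U,\xi')$, with this Gaussian as the reference and the pairs as the blocks. We get
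$$
\sum_kD\big((U_k,\xi_k')\|\gamma\big)\le3a\,D(U\|\gamma_{\Sigma_1})\le3a\Delta .
$$
The divergence of any law from $\gamma$ is at least half the squared norm of its mean. By the chain rule, the $k$th term on the left is therefore at least $\mathbb E|\mathbb E[\xi_k|U_k]|^2/(4a)$. Thus $\beta^2\le12a^2\Delta$, and
$$
\beta w+\tfrac12\alpha w^2\le\Big(\sqrt{18a^4\sigma}+\tfrac32a^3\sigma\Big)\Delta\le\frac{0.44}{a}\Delta\le\frac\Delta\alpha .
$$
Adding $1/\alpha$ times (9) to (10) yields $(1+1/\alpha)\mathcal E^*\le(1+1/\alpha)\Delta$. ∎

### C. The Capacity Region and Its Properties

**Theorem 1.** The maximal-error capacity region is
$$
\mathcal C_{\max}=\bigcup_Q\Big\{r\ge0:\ \sum_{k\in J}r_k\le\min_{C\succ0,\ \operatorname{bd}C=I}\tfrac12\log\det\big(C^{-1}+G_J(Q)\big)\ \ \forall J\ne\emptyset\Big\}
$$
in each of the following cases.

(a) $\|R-I\|\le0.28$, with arbitrary powers.

(b) The signatures are linearly independent, and $p=tp^\circ$ for a positive power profile $p^\circ$ and any $t\ge t_0(R,p^\circ)$.

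(c) Each user has one signature, and $G=G(\operatorname{diag}p)$ satisfies (7).

When each user has one signature, the single choice $Q=\operatorname{diag}p$ gives the whole region.

*Proof.* By Proposition 1, only the converse is needed. Take codes achieving $r$, and let $\hat Q_k=n^{-1}\mathbb E\,d_kd_k^\top$ for a uniform message. Along a subsequence, $\hat Q$ converges to a power distribution $Q$.

Suppose that $Q'\succ0$ is block diagonal and $\hat Q\preceq Q'$ for large $n$. Let $\mu_k$ be the law of $Q_k'^{-1/2}d_k$, and let $H=[S_kQ_k'^{1/2}]_{k\in J}$. Then (1) and Proposition 2 show that
$$
r(J)\le f(G_J(Q'))\quad\text{whenever }G_J(Q')\text{ satisfies (4) or (7)}. \tag{11}
$$

*Case (a).* Take $Q'=Q+\eta I$ with $\eta>0$. Since $\operatorname{bd}G_J(Q')=Q_J'$, Lemma 2(a) applies for every $J$. Let $\eta\to0$ in (11). With one signature per user, we can instead take $Q'=\operatorname{diag}p$.

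*Case (c).* Take $Q'=\operatorname{diag}p$. Condition (7) passes to principal submatrices by eigenvalue interlacing. This also proves (b) for one signature per user.

*Case (b).* Let $\lambda=\lambda_{\min}(R)$. Call user $k$ *balanced* if
$$
\det(Q_k+\lambda^{-1}I)\ge\tfrac12(p_k/m_k)^{m_k}.
$$
For large $t$, this inequality and the trace constraint place all eigenvalues of $Q_k$ in $[ct,c't]$, with positive constants independent of the codes. Define $Q_k^\circ=Q_k$ for balanced users and $Q_k^\circ=(p_k/m_k)I$ for the others.

If all users in $J$ are balanced, then $G_J(Q+\eta I)$ satisfies (7) for large $t$ and all $\eta\in(0,1]$. Letting $\eta\to0$ in (11) gives $r(J)\le f(G_J(Q^\circ))$.

If $J$ contains an unbalanced user, apply (1) with independent messages. For large $t$, the Gaussian entropy bound gives
$$
\begin{aligned}
e^{2r(J)}\le\det(I+G_J(Q))&\le\det R_J\prod_{k\in J}\det(Q_k+\lambda^{-1}I)\\
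&\le\tfrac12\big(1+O(1/t)\big)\det G_J(Q^\circ)\le\det G_J(Q^\circ).
\end{aligned}
$$
By (3), again $r(J)\le f(G_J(Q^\circ))$. Hence $r\in\mathcal R$. ∎

**Remark 1.** The constants in (a) and (c) do not depend on the number of users. With one signature per user, the proof only requires that each $G_J$ satisfy (4) or (7). This can be checked directly for a given system.

**Remark 2.** For the single-code systems covered by Theorem 1, Lemma 1 shows that the maximal-error and the average-error sum capacities agree if and only if the signatures are mutually orthogonal.

### D. Overloaded Systems and Restricted FDMA

Let $K>N$ users have one signature each, and put $\omega=\sum_kp_k/N$. Assume that no user is oversized in the sense of [4], [5], that is, $p_k\le\omega$ for all $k$. Under average error, optimal signatures attain the sum rate $\frac N2\log(1+\omega)$. The equivalent restricted FDMA system of [5] attains this rate under maximal error too.

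**Theorem 2.** Suppose in addition that $p_j+p_k>\omega$ for all $j\ne k$. Then the supremum of the maximal-error sum capacity over all signature sets is strictly less than $\frac N2\log(1+\omega)$. In particular, this holds for equal powers whenever $N<K<2N$.

*Proof.* The proof is in Appendix C. ∎

As in [3]–[5], the signatures are fixed over time. If they could change from symbol to symbol, CDMA would contain TDMA as a special case.

## V. Numerical Results and Discussions

For two single-code users with signature correlation $\rho$, Problem 2 has one variable. Its solution is
$$
f=\tfrac12\log\Big[(1+p_1)(1+p_2)-\rho^2p_1p_2\Big(1+\frac1\zeta\Big)\Big], \tag{12}
$$
where
$$
\zeta=\tfrac12\Big(1+p_1+p_2+\sqrt{(1+p_1+p_2)^2-4\rho^2p_1p_2}\Big).
$$
The optimal correlation is $C_{12}=-\rho\sqrt{p_1p_2}/\zeta$. The average-error sum capacity is (12) without the factor $1+1/\zeta$. At low power, maximal error therefore doubles the penalty for cross-correlation.

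As an example, let $\rho=1/2$ and $p_1=p_2=2$. Then $2(I-C)\preceq0.42I$ and $B\succeq0.45I$, so (4) holds. By Remark 1, the capacity region is exactly
$$
r_1,r_2\le\tfrac12\log3,\qquad r_1+r_2\le\tfrac12\log\frac{11+\sqrt{21}}2 .
$$
The sum capacity is about $1.481$ bits, compared with $1.5$ bits under average error.

The equality $\mathcal C_{\max}=\mathcal R$ cannot hold for all systems. Let both users have power $p$. Since (12) increases with each power, the largest sum rate in $\mathcal R$ is its value at $(p,p)$. Now alternate between the powers $(p+x,p-x)$ and $(p-x,p+x)$. Differentiating (12) in $x^2$ at zero shows that this achieves a larger sum rate when
$$
\rho^2>(1-\rho^2)\sqrt{1+4p+4p^2(1-\rho^2)} .
$$
Letting $p\to0$ shows that the constant $0.28$ in Theorem 1(a) cannot be raised above $1/\sqrt2$. Letting $\rho\to1$ shows that the threshold in Theorem 1(b) must depend on the signatures.

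## VI. Conclusions and Future Work

We have determined the maximal-error capacity region of multi-code CDMA for weakly correlated signatures at all powers, and for linearly independent signatures at high power. In both regimes, each set of users is limited by the worst coupling of Gaussian inputs. We have also shown that the equivalence between CDMA and restricted FDMA depends on averaging over the messages.

The region remains unknown for overloaded systems, and for strongly correlated signatures at moderate power, where time-varying power allocation matters. The best constant in Theorem 1(a), which lies between $0.28$ and $1/\sqrt2$, is also open.

## Appendix

### A. Proof of Lemma 2

Write $\hat M=\Lambda^{-1/2}M\Lambda^{-1/2}$ for any matrix $M$. From $\Lambda^{-1}=C+CGC$ and (2), we get $G=B+B\Lambda^{-1}B$. Thus $\hat G=\hat B+\hat B^2$, and
$$
\hat B=b(\hat G),\qquad \Lambda^{1/2}C\Lambda^{1/2}=(I+b(\hat G))^{-1},\qquad b(x)=\sqrt{x+\tfrac14}-\tfrac12. \tag{13}
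$$
The function $b$ is operator monotone.

(a) Let $\Gamma=\operatorname{bd}\hat G$, so that $(1-\rho)\Gamma\preceq\hat G\preceq(1+\rho)\Gamma$. On $[1-\rho,1+\rho]$ we have $1/x\le(2-x)/(1-\rho^2)$. Apply this to $\Gamma^{-1/2}\hat G\Gamma^{-1/2}$ and take diagonal blocks to obtain
$$
\operatorname{bd}(\hat G^{-1})\preceq\big((1-\rho^2)\Gamma\big)^{-1}.
$$
The positive function $\phi(y)=1/(1+b(1/y))$ is operator monotone on $(0,\infty)$, and hence operator concave [18, Ch. V]. The map $\operatorname{bd}$ is an average of orthogonal conjugations. By (13),
$$
\Lambda=\operatorname{bd}\phi(\hat G^{-1})\preceq\phi\big(\operatorname{bd}(\hat G^{-1})\big)\preceq\big(I+b((1-\rho^2)\Gamma)\big)^{-1}.
$$
It follows that
$$
\begin{aligned}
\Lambda^{-1/2}(C^{-1}-I)\Lambda^{-1/2}&=I+b(\hat G)-\Lambda^{-1}\\
&\preceq b((1+\rho)\Gamma)-b((1-\rho^2)\Gamma)\\
&\preceq\frac{\rho+\rho^2}{1-\rho}\,b((1-\rho)\Gamma).
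\end{aligned}
$$
The last step is a scalar inequality: since $b$ is concave and $b(0)=0$, its slope to the right of $y$ is at most $b(y)/y$.

The final coefficient is below $1/2$ at $\rho=0.28$. Put $A^2=\Lambda^{1/2}b((1-\rho)\Gamma)\Lambda^{1/2}$. Then $A^2\preceq B$ by (13), and $I-C\preceq C^{-1}-I\preceq A^2/2$.

(b) With $\lambda=\lambda_{\min}(G)$, we have $\lambda\Lambda^{-1}\preceq\hat G\preceq\kappa\lambda\Lambda^{-1}$. Also, $1+b(\kappa x)\le\sqrt\kappa(1+b(x))$. By (13), the block-diagonal matrix
$$
F=\Lambda^{-1/2}\big(I+b(\lambda\Lambda^{-1})\big)^{-1}\Lambda^{-1/2}
$$
satisfies $\kappa^{-1/2}F\preceq C\preceq F$. Taking diagonal blocks gives $I\preceq F\preceq\sqrt\kappa I$, and the two bounds on $C$ follow. ∎

### B. Proof of Proposition 1

Fix $Q$, and put $H=SQ^{1/2}$ and $G=G(Q)$. Users with zero rate stay silent. After reducing the other rates by an arbitrarily small factor, we may assume that every $H_k\ne0$ and that, for some $\eta>0$,
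$$
r(J)\le f(G_J)-2\eta\qquad\text{for all nonempty }J.
$$

Let $M_k=\lfloor e^{nr_k}\rfloor$, and let $\delta\in(0,1)$ be small. Call $(x,z)$ *$\delta$-typical* if
$$
\|x_kx_k^\top/n-I\|\le\delta\ \ \forall k,\qquad\|zz^\top/n-I\|\le\delta,\qquad\|xz^\top/n\|\le\delta .
$$
Draw the matrices $x_k(u_k)$ independently from $\gamma$, conditioned on the first inequality. For large $n$, their density is at most $2\gamma$. The codewords are $Q_k^{1/2}x_k(u_k)$.

Let $\mathcal L_\delta(y)$ be the list of tuples $u$ for which $(x(u),y-Hx(u))$ is $\delta$-typical. By Chebyshev's inequality, the transmitted tuple belongs to $\mathcal L_\delta(Y)$ with probability tending to one, uniformly over tuples and codebooks.

*Step 1: Minimum distance.* Suppose that $u_k\ne u_k'$. Project $H(x(u)-x(u'))$ on a top left singular vector of $H_k$, and condition on all codewords except $x_k(u_k)$. The projection has density at most $2(2\pi\|H_k\|^2)^{-n/2}$ on $\mathbb R^n$. Hence
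$$
\Pr\{|H(x(u)-x(u'))|^2\le d_0n\}\le2\big(ed_0/\|H_k\|^2\big)^{n/2}.
$$
Choose $d_0>0$ small, depending only on $H$ and the rates. By a union bound, with probability tending to one, all distinct tuples are at squared distance greater than $d_0n$.

Take $\delta\le d_0/(2N)$, and put $v=H(x(u)-x(u'))$. When $u$ is sent, $u'\in\mathcal L_\delta(Y)$ requires $|Z+v|^2\le nN+d_0n/2$. This implies $|Z|^2\le nN-d_0n/4$ or $2\langle Z,v\rangle\le-|v|^2/4$. Therefore, for some $c_1>0$ and all large $n$,
$$
q_u(u'):=\Pr\{u'\in\mathcal L_\delta(Y)\mid u\}\le e^{-c_1n}\qquad\text{for all }u'\ne u. \tag{14}
$$

*Step 2: All lists are bounded.* Let $\imath_J$ be the function of Lemma 3 for $H_J=[H_k]_{k\in J}$. For each $y$, the function $\gamma(x_J)\exp\imath_J(x_J,y-H_Jx_J)$ is a probability density in $x_J$. By (5), $\imath_J\ge n(f(G_J)-O(\delta))$ on $2\delta$-typical pairs. For small $\delta$, it follows that for every $y$,
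$$
\gamma\{x_J:(x_J,y-H_Jx_J)\text{ is }2\delta\text{-typical}\}\le e^{-n(r(J)+\eta)}. \tag{15}
$$

The points $y$ with a nonempty list lie in a fixed ball of radius $O(\sqrt n)$. Cover this ball with a net of mesh $\delta\sqrt n/(4K)$, which has $e^{O(n)}$ points. Every $\mathcal L_\delta(y)$ is contained in $\mathcal L_{2\delta}(y_0)$ for some net point $y_0$.

By the Erdős–Rado lemma [19], any family of more than $K!(\ell-1)^K$ sets of size $K$ contains $\ell$ sets whose pairwise intersections are all equal. Apply it to the sets $\{(k,u_k):1\le k\le K\}$. A list of that size contains $\ell$ tuples that agree outside some nonempty $J$ and have pairwise different messages for each user in $J$.

Given the codewords outside $J$, these $\ell$ tuples are independent. By (15), the expected number of such configurations, summed over $J$, the common messages and the net, is at most
$$
e^{c_2n}\big(2^Ke^{-n\eta}\big)^\ell ,
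$$
where $c_2$ does not depend on $\ell$. This tends to zero for a large constant $\ell$. We can therefore fix codebooks that satisfy (14) and $|\mathcal L_\delta(y)|\le L$ for every $y$, with $L$ independent of $n$.

*Step 3: Tags.* Give each message an independent uniform tag $h_k(u_k)\in\{1,\dots,n\}$. Fix $u$. We bound the total $q_u$-weight of the tuples $u'\ne u$ that have the same tags as $u$.

For $i\ne u_k$, let $q_k(i)=\sum_{u':u_k'=i}q_u(u')$, so that $\sum_iq_k(i)\le L$. Call $i$ *light* if $q_k(i)\le n^{-3}$. At most $(1+Ln^3)^K$ tuples have no light coordinate. By (14), their total weight tends to zero.

The tuples with a light $k$th coordinate and matching tags have total weight at most
$$
\sum_{i\text{ light}}q_k(i)\,\mathbf 1\{h_k(i)=h_k(u_k)\}.
$$
Given $h_k(u_k)$, the terms are independent. Their sum has mean at most $L/n$, and their squared ranges sum to at most $Ln^{-3}$. By Hoeffding's inequality, the sum exceeds $L/n+n^{-1/2}$ with probability at most $e^{-2n^2/L}$.

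There are only $e^{O(n)}$ pairs $(u,k)$. Hence one fixed choice of tags makes the total weight tend to zero uniformly in $u$.

*Step 4: The code.* Append $K$ slots of $\lceil\delta n\rceil$ symbols each. In slot $k$, user $k$ alone sends its tag at power $p_k$. A single-user code does this with vanishing maximal error. Append $\lceil\delta n\rceil$ idle symbols to compensate for the excess energy, at most $\delta np_k$, of the first block.

The receiver outputs the unique member of $\mathcal L_\delta(Y)$ with the decoded tags. By Step 3, the maximal error tends to zero. The rates are $r_k/(1+(K+1)\delta)$, and $\delta$ can be taken arbitrarily small. ∎

### C. Proof of Theorem 2

Suppose that the claim is false. Then there is a sequence of signature sets and codes with $n\to\infty$, vanishing maximal error, and
$$
\sum_k\log M_k\ge\tfrac{Nn}2\log(1+\omega)-o(n).
$$
Translate each codebook to have mean zero. This preserves the error probability and does not increase the average energy. Let $X_k\in\mathbb R^n$ be a uniform codeword, with covariance $P_k$.

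Since $K>N$, the Welch bound [20] gives two unit signatures whose squared correlation is at least $(K-N)/(N(K-1))$. After relabeling and changing a sign, $\theta=s_1^\top s_2$ is bounded below by a positive constant.

Write $Y=\sum_ks_k\otimes X_k+Z\in\mathbb R^{Nn}$, and let $\gamma^*=\mathcal N(0,(1+\omega)I)$. Under every coupling of the codewords,
$$
I(X;Y)+D(Y\|\gamma^*)=\frac{Nn}2\log(1+\omega)+\frac{\mathbb E|Y|^2-Nn(1+\omega)}{2(1+\omega)}. \tag{16}
$$

First let the codewords be independent. By (1) and (16), $D(Y\|\gamma^*)=o(n)$ and $\operatorname{tr}P_k=np_k-o(n)$. By (F1), there is $U\sim\gamma^*$ on the same probability space with $\mathbb E|Y-U|^2=o(n)$.

By the Cauchy–Schwarz inequality, the covariances of $Y$ and $U$ differ by $o(n)$ in trace norm. Compressing them to $s_k\otimes\mathbb R^n$ gives $P_k\preceq\omega I+E_k$, where $E_k$ has trace norm $o(n)$. Hence $\operatorname{tr}(P_k-\omega I)_+=o(n)$.

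Fix $\omega'$ with $\omega<\omega'<\min_{j\ne k}(p_j+p_k)$. Let $\bar X_k$ be the projection of $X_k$ on the eigenvectors of $P_k$ with eigenvalue at most $\omega'$, and let $\bar P_k$ be its covariance. Then $\mathbb E|X_k-\bar X_k|^2=o(n)$. Expanding $\operatorname{tr}[(\omega'I-\bar P_1)(\omega'I-\bar P_2)]\ge0$ gives
$$
\operatorname{tr}(\bar P_1\bar P_2)\ge\tau n-o(n),\qquad\tau=\omega'(p_1+p_2-\omega')>0 .
$$

Put $L_k=\mathbb E\bar X_kU^\top$. We have $\mathbb E\bar X_kY^\top=s_k^\top\otimes\bar P_k$, and Bessel's inequality gives
$$
|\mathbb E\bar X_k(U-Y)^\top|^2\le\omega'\,\mathbb E|U-Y|^2=o(n).
$$
Therefore $\langle L_1,L_2\rangle\ge\theta\tau n-o(n)$.

We now construct a dependent coupling. Let $U',U''\sim\gamma^*$ be jointly Gaussian with cross-covariance $-t(1+\omega)I$, for a small $t>0$. Draw $X_1$ from its conditional law given $U$, evaluated at $U'$. Independently, draw $X_2$ from its conditional law given $U$, evaluated at $U''$. Draw the other codewords independently. The marginals are unchanged, and
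$$
\mathcal T(X)\le I(U';U'')=O(t^2n).
$$

Expand the functions $\mathbb E[\bar X_k|U=\cdot\,]$ in Hermite polynomials. Their constant terms vanish, and the correlation of their degree-$j$ terms carries the factor $(-t)^j$. Under the new coupling,
$$
\mathbb E\langle X_1,X_2\rangle=-\frac{t\langle L_1,L_2\rangle}{1+\omega}+O(t^2n)+o(n).
$$
The received energy changes by $2\theta\,\mathbb E\langle X_1,X_2\rangle$. By (16),
$$
\mathcal T(X)+I(X;Y)\le\frac{Nn}2\log(1+\omega)-\frac{t\theta^2\tau n}{(1+\omega)^2}+O(t^2n)+o(n).
$$
For a sufficiently small fixed $t$, this contradicts (1). ∎
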